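# Orthogonal groups with the same maximal tori over two-dimensional global fields

Claude

*Autonomous unpublished manuscript*

Abstract : Let $K$ be the function field of a curve over a global field of characteristic $\neq 2$. We show that a quadratic space over $K$ of odd dimension or of trivial discriminant is determined up to similarity by its Clifford invariant and the maximal tori of its orthogonal group. Over $\mathbf Q(t)$, the tori alone suffice.

## Introduction

Over a global field, one knows which maximal tori an orthogonal group contains ([PR2], [BF], [BLP]), and to what extent these tori determine the group ([PR1]). The second question, known as the *genus problem*, is largely open over other finitely generated fields (see [RR], [CRR2]). For orthogonal groups over two-dimensional global fields, the best results so far are finiteness theorems, due to Chernousov, A. Rapinchuk and I. Rapinchuk [CRR1, 5.1] and to I. Rapinchuk [R, 1.2]. Here we replace finiteness by a classification.

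Let $K=k(X)$, where $X$ is a curve over a global field $k$ of characteristic $\neq2$. Let ${\rm Sha}(K)$ be the finite group of the elements of ${\rm Br}_2(K)$ that vanish over $k_v(X)$ for every place $v$ of $k$. The following is a special case of Theorem 3.1.2 :

**Theorem.** *Let $q$ be a quadratic space over $K$ of odd dimension or of trivial discriminant, and let $q'$ be a quadratic space of the same dimension. Suppose that $O(q)$ and $O(q')$ have the same maximal tori up to isogeny. Then the Clifford invariants of $q$ and $q'$ differ by an element of ${\rm Sha}(K)$, and $q$ and $q'$ are similar if and only if this element is zero.*

For an arbitrary discriminant $d$, the same conclusion holds over $K(\sqrt d)$. The group ${\rm Sha}(K)$ is zero for $K=k(t)$, and in §4 we deduce that the genus of ${\rm Spin}(q)$ is then trivial for $q$ as in the theorem, of dimension $\ge5$ and $\neq8$. In odd dimension this is a case of a conjecture of Chernousov, Rapinchuk and Rapinchuk (see [RR, §8]).

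The proof has two parts. In §2 we show that the tori determine the space locally, at all valuations, the dyadic ones included. In §3 we extend Ono's Hasse principle for similarity [O] to two-dimensional global fields (Theorem 3.1.1). This amounts to a local–global principle for the divisibility of a class of degree 3 by a Brauer class. Earlier principles of this kind are due to Parimala and Suresh [PS], Pirutka [Pi] and Suresh [Su]. We rely on Kato's Hasse principle [K], and on the patching method of Harbater, Hartmann and Krashen [HHK] in the form given by Mehmeti [Me].

We do not know whether a non-zero element of ${\rm Sha}(K)$ can occur in the theorem, nor whether the extension $K(\sqrt d)$ can be avoided. Fields of higher dimension are not treated.

## §1. Notation and known results

Quadratic spaces are non-degenerate, and are defined over fields of characteristic $\ne2$. Residue fields may have characteristic 2.

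### 1.1. Quadratic spaces

We write $i(q)$ for the Witt index of $q$, and $a(q)=\dim(q)-2i(q)$. We denote the signed discriminant by ${\rm disc}(q)$ and the Clifford invariant by $c(q)$. A *plane* is a space of dimension 2. A *multiplier* of $q$ is a scalar $\lambda$ with $\lambda q\simeq q$. We say that $q$ is *inner* if $\dim(q)$ is odd or ${\rm disc}(q)=1$.

In even dimension $c(\lambda q)=c(q)+(\lambda,{\rm disc}(q))$, and in odd dimension $c(\lambda q)=c(q)$. If $q$ and $q'$ have the same dimension and discriminant, then $c(q)=c(q')$ if and only if $q-q'$ lies in the ideal $I^3$ of the Witt ring. We also use the following facts (see [EKM], [KMRT, §15], [O]).

**Proposition 1.1.1.** (i) *Two spaces of the same dimension $\le4$, with the same discriminant and the same Clifford invariant, are similar.*

(ii) *Suppose that ${\rm cd}_2(F)\le3$. Let $q\in I^2(F)$, and let $A$ be a central simple algebra of class $c(q)$. The reduced norms of $A^\times$ are multipliers of $q$. If $A$ has index $\le2$, there are no other multipliers.*

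(iii) *Over a global field, two spaces of the same even dimension that have the same Witt index at every place are similar. The multipliers of such a space are the norms from its discriminant algebra that are positive at all the real places where its signature is non-zero.*

We shall also apply (iii) to non-singular forms of dimension $\le4$ over global fields of characteristic 2. There it follows from the description of these forms by their even Clifford algebras.

### 1.2. Maximal tori

Let $q$ and $q'$ be spaces of the same dimension over a field $F$. We say that they *have the same tori* if every maximal torus of $O(q)$ is isogenous over $F$ to a maximal torus of $O(q')$, and conversely. This relation is not affected by scaling either space.

In even dimension, a maximal torus of $O(q)$ is the unitary group of an étale algebra with involution $(E,\sigma)$, and $q\simeq{\rm Tr}_{E/F}(\alpha x\sigma(x))$ for some $\alpha\in E^\sigma$ (see [BF, 1.2.1 and 1.3.1]).

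**Lemma 1.2.1.** *Suppose that $q$ and $q'$ have the same tori.*

(i) *If $q$ contains $r$ orthogonal planes that become hyperbolic over an extension $F'$ of $F$, then $i(q'_{F'})\ge r$.*

(ii) *We have $i(q)=i(q')$, and the anisotropic parts of $q$ and $q'$ have the same tori. At every ordering of $F$, the signatures of $q$ and $q'$ agree up to sign.*

(iii) *The spaces $q$ and $q'$ have the same tori over the completion $F_w$ at any valuation $w$ of rank one.*

**Proof.** (i) The planes give a maximal torus of $O(q)$ whose split rank over $F'$ is at least $r$, and the split rank is invariant under isogeny.

(ii) The assertions on indices and signatures follow from (i); for signatures, pair off diagonal entries of opposite signs. Set $r=i(q)$. The maximal tori of split rank $r$ are the products of $\mathbf G_m^r$ with a maximal torus of the anisotropic part, whence the remaining assertion.

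(iii) A maximal $F_w$-torus is the centralizer of a regular element of the Lie algebra. By Krasner's lemma, the centralizer of a nearby $F$-rational element is isomorphic to it over $F_w$.

### 1.3. Two-dimensional global fields

From now on $K=k(X)$, where $k$ is a global field of characteristic $\neq2$ and $X$ is a smooth, projective, geometrically connected curve. A *valuation* of $K$ means a non-trivial valuation of rank one. It is *divisorial* if it is discrete and its residue field is global; this is the case for the closed points of $X$. By Abhyankar's inequality, any other valuation has a residue field algebraic over a finite field and a value group of rational rank $\le2$.

**Theorem 1.3.1** (Kato). (i) *The map $I^3(K)\to\prod_vI^3(k_v(X))$ is injective.*

(ii) *For every finite place $v$, there is a finite set $W_v$ of divisorial valuations above $v$ with the following property. An element of $I^3(k_v(X))$ is zero if it has no residue at the closed points of $X_{k_v}$ and vanishes over the completions at $W_v$. If $v$ is not dyadic and $X$ has good reduction at $v$, one can take $W_v$ empty.*

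For $H^3(\cdot,\mathbf Z/2)$ this is [K, 0.7, 0.8 and 5.2], the set $W_v$ being given by the special fibre of a regular model. It carries over to $I^3$ because $I^4(k_v(X))=0$ for finite $v$, and $I^4(K)$ is torsion free.

For a real place $v$, the group $I^3(k_v(X))$ is detected by signatures. Hence (ii) remains true if $W_v$ consists of one general point on each component of $X(\mathbf R)$, where we ask the signature to vanish.

**Proposition 1.3.2.** *An element of ${\rm Br}_2(K)$ that vanishes at almost all closed points of $X$ belongs to ${\rm Sha}(K)$. An element of ${\rm Sha}(K)$ vanishes over every completion of $K$.*

**Proof.** The values of a Brauer class on $X_{k_v}$ are locally constant, and the points algebraic over $k$ are dense. So the class vanishes at almost all closed points of $X_{k_v}$. It is unramified, since a non-trivial residue would give non-zero values at nearby points. It is therefore zero, by Lichtenbaum's duality ([Li], and [Sa] in positive characteristic) if $v$ is finite, and by the theorems of Witt and Tsen if $v$ is infinite.

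For the second assertion, a completion of $K$ either contains some $k_v(X)$ or comes from a closed point $x$. In the latter case, the residue and the value at $x$ are everywhere locally trivial over $k(x)$, hence trivial.

## §2. Local similarity

### 2.1. Residue forms

Let $F$ be henselian for a valuation $w$ of any rank, with value group $\Gamma$ and residue field $\kappa$. Let $q$ be anisotropic on $V$, with polar form $b$. Hensel's lemma gives $2w(b(x,y))\ge w(q(x))+w(q(y))$. So for $\gamma\in\Gamma$ the quotient
$$\{x\in V: w(q(x))\ge\gamma\}\,/\,\{x\in V:w(q(x))>\gamma\}$$
is a vector space over $\kappa$. Dividing $q$ by an element of value $\gamma$ and reducing gives an anisotropic form $\bar q_\gamma$ on it. In characteristic 2, this *residue form* may be singular.

**Lemma 2.1.1.** *Let $F'/F$ be unramified, with residue field $\kappa'$. If all the $\bar q_\gamma$ remain anisotropic over $\kappa'$, then $q_{F'}$ is anisotropic, and its values have the same valuations as those of $q$.*

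**Proof.** Write a non-zero vector as $x=\sum e_i\otimes x_i$, where the $e_i$ lift a basis of $\kappa'$ over $\kappa$. Set $\gamma=\min w(q(x_i))$. As $\bar q_\gamma(\sum\bar e_i\otimes\bar x_i)\neq0$, we have $w(q(x))=\gamma$.

Suppose now that $F$ is complete and discretely valued, with uniformizer $\pi$. Then $\dim(q)=\dim(\bar q_0)+\dim(\bar q_1)$. The radicals of the polar forms of $\bar q_0$ and $\bar q_1$ remain anisotropic over a separable extension $\kappa'$. Thus over $\kappa'$ each residue form is the sum of an anisotropic form and of hyperbolic planes. These planes lift by Hensel's lemma, and splitting them off gives Springer's formula
$$a(q_{F'})=a(\bar q_0\otimes\kappa')+a(\bar q_1\otimes\kappa').\tag{1}$$
If both residue forms are non-singular, then $q=\varphi_0\oplus\pi\varphi_1$ with $\varphi_0,\varphi_1$ unimodular. A unimodular form is determined by its reduction.

Suppose moreover that $\kappa$ is global. For a place $x$ of $\kappa$, let $F_x$ be the unramified extension of $F$ whose residue field is the separable closure of $\kappa$ in $\kappa_x$. Formula (1) and the Hasse–Minkowski theorem give

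**Lemma 2.1.2.** *A space over $F$ that is hyperbolic over every $F_x$ is hyperbolic.*

### 2.2. Small fields

We call a henselian valued field $F$ *small* if its residue field is algebraic over a finite field, $|\Gamma/2\Gamma|\le4$, and every space of dimension 5 over the maximal unramified extension $F^{nr}$ is isotropic.

The following fields are small :

(a) the completion $K_w$, if $w$ is not divisorial;

(b) the field $(K_w)_x$ with its valuation of rank two, if $w$ is divisorial and $x$ is a finite place;

(c) the field $\ell((t))$ with its valuation of rank two, if $\ell$ is a non-archimedean local field.

Indeed, in cases (a) and (b) the field $F^{nr}$ has a dense subfield that is algebraic over $k^{sh}(X)$, where $k^{sh}$ is a strict henselization of $k$. This subfield is $C_2$ by Lang's theorem, and it meets every square class. Case (c) follows from (1).

**Lemma 2.2.1.** *Let $F$ be a small field.*

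(i) *The group $I^3(F)$ has at most one non-zero element. It is the Pfister form $\Pi=N\otimes\langle1,s,t,st\rangle$, where $N$ is the norm form of the unramified quadratic extension and $w(s),w(t)$ is a basis of $\Gamma/2\Gamma$.*

(ii) *Every space of dimension 6 and trivial discriminant is isotropic. Hence the elements of ${\rm Br}_2(F)$ have index $\le2$, and the spaces of dimension 5 are Pfister neighbours.*

**Proof.** Suppose that an anisotropic space becomes isotropic over $F^{nr}$. By Lemma 2.1.1 it has a residue form of dimension $\ge2$. This can only be the norm form of the quadratic extension of $\kappa$, so the space contains a multiple of $N$. Note that all units are values of $N$, hence multipliers of $N$.

(i) It follows that an anisotropic 3-fold Pfister form can be written $N\otimes\langle1,s,t,st\rangle$. This form depends only on the classes of $w(s),w(t),w(st)$ in $\Gamma/2\Gamma$, and it is isotropic unless they are the three non-zero classes. So it is unique. It has order 2 in the Witt ring, as $-1$ is a multiplier of $N$.

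(ii) Suppose that $\varphi$ is a counterexample, and write $\varphi=\lambda N\oplus\psi$. If $\psi$ contained a multiple of $N$, the complementary plane would have trivial discriminant and would be hyperbolic. So the residue forms of $\psi$ have dimension $\le1$, and $\psi$ is anisotropic over $F^{nr}$. As $\dim(\psi)=4$, it represents $\lambda$ over $F^{nr}$. By Lemma 2.1.1, it represents over $F$ an element $\mu$ with $w(\mu)=w(\lambda)$. But $\lambda N$ represents $-\mu$, a contradiction.

**Proposition 2.2.2.** *Over a small field, two spaces with the same dimension, discriminant, Clifford invariant and Witt index are similar. In odd dimension, they are isomorphic.*

**Proof.** We may assume that the spaces $q,q'$ are anisotropic of dimension $m$, and not isomorphic. Then $q'=q-\Pi$ in the Witt ring, so $m\ge4$. If $m\ge5$, a 5-dimensional subspace of $q$ is a neighbour of $\Pi$, hence a subspace of $\Pi$. This gives $a(q-\Pi)\le3+(m-5)<m$, which is impossible. Thus $m=4$, and Proposition 1.1.1 (i) applies.

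### 2.3. The discriminant and the Clifford invariant

**Lemma 2.3.1.** *Let $F=K_w$ with $w$ divisorial, and let $x$ be a place of the residue field. A space $q$ over $F$ contains $i(q_{F_x})$ orthogonal planes that become hyperbolic over $F_x$. Hence if $q$ and $q'$ have the same tori, then $i(q_{F_x})=i(q'_{F_x})$.*

**Proof.** By induction, it suffices to find one such plane when $q$ is anisotropic and $q_{F_x}$ is isotropic. By (1), a residue form of $q$ contains a hyperbolic plane over $\kappa_x$. Being hyperbolic is an open condition on planes, so we can take this plane to be defined over $\kappa$. Any lift of it is hyperbolic over $F_x$. The last assertion follows from Lemma 1.2.1 (i).

For a space $q$ over $K$, set $L=K$ if $\dim(q)$ is odd, and $L=K(\sqrt{{\rm disc}(q)})$ otherwise. It is again a two-dimensional global field.

**Proposition 2.3.2.** *Suppose that $q$ and $q'$ have the same tori over $K$. If their dimension is even, then ${\rm disc}(q)={\rm disc}(q')$. In all cases, $c(q_L)-c(q'_L)\in{\rm Sha}(L)$.*

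**Proof.** For almost all closed points $y$ of $X$, the two spaces have specializations $q(y)$ and $q'(y)$ over $k(y)$. By Lemmas 1.2.1 (iii) and 2.3.1, these have the same Witt index at every place of $k(y)$. In even dimension they are therefore similar. Then ${\rm disc}(q)\,{\rm disc}(q')$ is a square at almost all $y$, so it is a square by Hilbert's irreducibility theorem. In odd dimension they are locally similar, so they have the same Clifford invariant. In both cases $c(q_L)-c(q'_L)$ vanishes at almost all closed points, and Proposition 1.3.2 applies.

### 2.4. Divisorial valuations

In this subsection $F=K_w$ with $w$ divisorial, and $\kappa$ is the residue field.

**Lemma 2.4.1.** *Let $q=\varphi_0\oplus\pi\varphi_1$ and $q'=\varphi'_0\oplus\pi\varphi'_1$ be anisotropic, where the $\varphi_j,\varphi'_j$ are unimodular of even dimension. Suppose that $q$ and $q'$ have the same tori. Then, after replacing $q'$ by $\pi q'$ if necessary, there are units $\mu_0,\mu_1$ with $\varphi'_j\simeq\mu_j\varphi_j$.*

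**Proof.** For a place $x$ of $\kappa$, set $a_j(x)=a(\bar\varphi_j\otimes\kappa_x)$, and define $a'_j(x)$ similarly. Replacing $q'$ by $\pi q'$ exchanges $a'_0$ and $a'_1$. By Proposition 1.1.1 (iii), it suffices to prove that $a_j=a'_j$ up to this exchange; the dimensions then agree by the Hasse–Minkowski theorem. Lemma 2.3.1 and (1) give
$$a_0(x)+a_1(x)=a'_0(x)+a'_1(x)\quad\text{for all }x.\tag2$$

*Case 1 : one of the four forms has dimension $\ge6$.* Then $\kappa$ is a number field with a real place, and $F=\kappa((\pi))$. By symmetry, we may assume that $\varphi_0$ has the largest dimension of the four.

Let $R$ be a finite set of places of $\kappa$. Choose maximal tori $T_j\subset O(\bar\varphi_j)$ having the largest possible split rank at each place of $R$. By Hilbert's irreducibility theorem and weak approximation, we may take $T_0$ such that its Galois group contains the Weyl group. Since $T_0$ has rank $\ge3$, it is then irreducible.

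Let $T'\subset O(q')$ be isogenous to $T_0\times T_1$ over $F$. Its étale algebra is unramified, and each factor is stable by the involution because $q'$ is anisotropic. On each factor, $q'$ is unimodular or is $\pi$ times a unimodular form. Hence $T'$ comes from a product $T'_0\times T'_1$ of maximal tori $T'_j\subset O(\bar\varphi'_j)$.

As $T_0$ is irreducible and has the largest rank, it is isogenous to one of the $T'_j$, say to $T'_0$ after an exchange. Then $T_1$ is isogenous to $T'_1$. This gives $a'_j\le a_j$ on $R$, and equality follows from (2). One of the two possible orders works for arbitrarily large $R$, hence for all places.

*Case 2 : the four forms have dimension $\le4$.* Let $\delta_j,\delta'_j$ be the quadratic characters given by the discriminants of their reductions. We have $a_j(x)=2$ if $\delta_j$ is non-trivial at $x$. Otherwise $a_j(x)\in\{0,4\}$, and the value 4 occurs only finitely often. By (2) and the Chebotarev density theorem, we may assume that $\delta_j=\delta'_j$.

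Say that $x$ is *crossed* if $a_0(x)\neq a'_0(x)$. By (2), the two pairs $(a_0(x),a_1(x))$ and $(a'_0(x),a'_1(x))$ are then $(4,0)$ and $(0,4)$, in some order. Say that $x$ is *straight* if it is not crossed and exactly one of $a_0(x),a_1(x)$ is zero.

We claim that there cannot be both a straight place $x$ and a crossed place $y$. Otherwise, exchanging the roles of $q$ and $q'$, or of the two indices, we may assume that $a_1(x)=a_1(y)=0$. Then $a'_0(x)\ge2$ and $a'_1(y)=4$. By weak approximation, $\bar\varphi_1$ is a sum of planes that are hyperbolic at both $x$ and $y$. Lift them to $\varphi_1$, and let $F'$ be the unramified extension generated by the square roots of their discriminants. Lemma 1.2.1 (i) gives $a(q'_{F'})\le\dim(\varphi_0)\le4$. But $x$ and $y$ split completely in the residue field of $F'$, so (1) gives $a(q'_{F'})\ge a'_0(x)+a'_1(y)\ge6$. This proves the claim.

If there is a straight place, we are done. This is so when $\delta_0\neq\delta_1$, by Chebotarev. If $\delta_0=\delta_1$ and there is no straight place, then $a_0=a'_1$ and $a_1=a'_0$, and an exchange concludes the proof.

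**Proposition 2.4.2.** *Let $q$ and $q'$ be spaces over $F$ with the same tori, the same discriminant $d$ and the same Clifford invariant. If their dimension is odd, they are isomorphic. If it is even, they are similar over $M=F(\sqrt d)$.*

**Proof.** Suppose first that the dimension is odd. At a finite place $x$, the spaces are isomorphic over $F_x$ by Lemma 2.3.1 and Proposition 2.2.2. At an ordering, their signatures are odd, agree up to sign, and agree modulo 4, so they are equal. Thus the spaces are also isomorphic over $F_x$ for infinite $x$, and Lemma 2.1.2 applies.

Suppose now that the dimension is even. By Lemma 1.2.1 (ii), we may assume that both spaces are anisotropic. By Proposition 1.1.1 (i), we may assume that they have dimension $\ge6$.

*Case 1 : $M/F$ is not unramified.* If ${\rm char}(\kappa)\neq2$, then $q_M$ and $q'_M$ are unimodular. Their reductions have trivial discriminant, the same Clifford invariant, and the same signatures up to sign. So they are similar by Proposition 1.1.1 (iii).

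If ${\rm char}(\kappa)=2$, then either $M/F$ has ramification index 2 or its residue extension is inseparable. In both cases, for every place $x$ the value group of $F_x$ has index 2 in that of $F_x(\sqrt d)$. So the form $\Pi$ of Lemma 2.2.1 splits over $F_x(\sqrt d)$. Lemma 2.1.2, applied to $M$, gives $q_M\simeq q'_M$.

*Case 2 : $M/F$ is unramified, possibly trivial.* We first check that the residue forms are non-singular of even dimension. This is clear if ${\rm char}(\kappa)\ne2$. If ${\rm char}(\kappa)=2$, their radicals have dimension at most $[\kappa:\kappa^2]=2$. By (1), the sum of these two dimensions is $a(q_{F^{nr}})$. This number is even, and it is not 2, since $d$ is a square in $F^{nr}$. Nor is it 4: a radical of dimension 2 represents all of $\kappa$, so it is the whole residue form, and we would get $\dim(q)=4$. So the radicals vanish. The same holds for $q'$.

By Lemma 2.4.1, we may now assume that
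$$q=\varphi_0\oplus\pi\varphi_1,\qquad q'=\mu_0\varphi_0\oplus\pi\mu_1\varphi_1 .$$
Extend scalars to $M$. The Clifford invariants are still equal over $M$, and $\varphi_0,\varphi_1$ have the same discriminant $\delta$. Hence $(\delta,\mu_0\mu_1)=0$.

Consider a real place of the residue field of $M$, and let $s_0,s_1$ be the signatures of $\bar\varphi_0,\bar\varphi_1$ there. If both are non-zero, then $\mu_0\mu_1>0$, because the signatures of $q$ and $q'$ agree up to sign. If $\delta<0$, then $s_0\neq0$. By weak approximation, there is therefore a unit $\nu$ such that $\nu/\mu_0$ is a norm from $M(\sqrt\delta)$, and such that $\nu/\mu_j>0$ wherever $s_j\neq0$. By Proposition 1.1.1 (iii), $\nu/\mu_j$ is a multiplier of $\varphi_j$ for $j=0,1$. Thus $q'_M\simeq\nu q_M$.

### 2.5. All completions

**Theorem 2.5.1.** *If $q$ and $q'$ have the same tori over $K$, then they are similar over every completion of $L$.*

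**Proof.** We may assume that the discriminants are equal, by Proposition 2.3.2 in even dimension and by scaling in odd dimension. Let $w$ be a valuation of $K$. By Propositions 2.3.2 and 1.3.2, the class $c(q)-c(q')$ vanishes over $LK_w$. In even dimension it is therefore of the form $(\lambda,{\rm disc}(q))$ over $K_w$. So after scaling $q'$ over $K_w$, we may assume that $c(q)=c(q')$ there. The spaces have the same tori over $K_w$ by Lemma 1.2.1. We conclude by Proposition 2.4.2 if $w$ is divisorial, and by Proposition 2.2.2 otherwise.

## §3. A Hasse principle for similarity

### 3.1. The main results

**Theorem 3.1.1.** *Let $q$ and $q'$ be inner spaces over $K$ with $c(q)=c(q')$. If they are similar over every completion of $K$, then they are similar over $K$.*

**Theorem 3.1.2.** *Let $q$ and $q'$ be spaces over $K$ with the same tori, and let $L$ be as in 2.3. Then $c(q_L)-c(q'_L)\in{\rm Sha}(L)$, and $q_L$ and $q'_L$ are similar if and only if this class is zero.*

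**Proof.** The spaces $q_L$ and $q'_L$ are inner. Combine Proposition 2.3.2, Theorem 2.5.1, and Theorem 3.1.1 applied to $L$.

In odd dimension, Theorem 3.1.1 is immediate. Once the discriminants are made equal, the spaces are locally isomorphic, and Theorem 1.3.1 applies to $q-q'$.

In the rest of this section, $q$ and $q'$ satisfy the hypotheses of Theorem 3.1.1 and have even dimension. Let $A$ be a central simple $K$-algebra of class $c(q)$. A *solution* over an extension $F$ of $K$ is an element $\nu\in F^\times$ with $q'_F\simeq\nu q_F$. Note that $q'-\nu q\in I^3(F)$ for all $\nu\in F^\times$.

### 3.2. Curves over local fields

Let $v$ be a finite place. Set $F=k_v(X)$, and let $C$ be the Berkovich analytification of $X_{k_v}$. We write $\mathcal M$ for its sheaf of meromorphic functions, so that $\mathcal M(C)=F$, and $\mathcal H(x)$ for the completed residue field at $x$. The following is proved in [Me, §§2–3].

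**Theorem 3.2.1** (Mehmeti). *Every open cover of $C$ is refined by a finite cover $\mathcal U_0\cup\mathcal U_1$ by connected affinoid domains, with the following properties. The members of each $\mathcal U_i$ are disjoint. Any $U\in\mathcal U_0$ and $V\in\mathcal U_1$ meet in a finite set of points of type 3. If $G$ is a connected rational linear group over $F$, and if $g_s\in G(\mathcal H(s))$ is given for each of these points $s$, then there are $g_U\in G(\mathcal M(U))$ with $g_s=g_Ug_V^{-1}$ whenever $s\in U\cap V$, $U\in\mathcal U_0$ and $V\in\mathcal U_1$.*

**Proposition 3.2.2.** *There is a solution over $F$.*

**Proof.** We first find a solution over $\mathcal M_x$ for every $x\in C$. This field is henselian, so it suffices to find one over its completion. If $x$ is not a closed point of $X_{k_v}$, the completion is $\mathcal H(x)$. As $K$ is dense in it, it is a completion of $K$. If $x$ lies over a closed point $y$ of $X$, the completion contains $K_y$. At the remaining closed points of $X_{k_v}$, the class $q-q'$ is unramified, and it vanishes because $I^3$ of a non-archimedean local field is zero.

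These solutions extend to neighbourhoods. So we obtain a cover as in Theorem 3.2.1, with a solution $\nu_U$ over each $\mathcal M(U)$. For $s\in U\cap V$, the quotient $\nu_V/\nu_U$ is a multiplier of $q$ over the small field $\mathcal H(s)$. By Lemma 2.2.1 (ii) and Proposition 1.1.1 (ii), it is equal to ${\rm Nrd}(g_s)$ for some $g_s\in GL_1(A)(\mathcal H(s))$.

Write $g_s=g_Ug_V^{-1}$ as in Theorem 3.2.1. The functions $\nu_U{\rm Nrd}(g_U)$ agree on the overlaps, so they define an element $\nu\in F^\times$. By Proposition 1.1.1 (ii), $\nu$ is a solution over the completion of every $\mathcal M_x$. By Theorem 1.3.1 (ii), it is a solution over $F$.

### 3.3. From local to global solutions

Choose diagonalizations of $q$ and $q'$, and a non-empty finite set $\Sigma$ of closed points of $X$ containing the zeros and poles of their entries. Let $D\notin\Sigma$ be a closed point. By hypothesis and by the Riemann–Roch theorem, there is a function $\nu_0\in K^\times$, regular outside $\Sigma\cup\{D\}$, that is a solution over $K_x$ for all $x\in\Sigma$. Let $n_x$ be its order at $x$. For large $m$, consider the affine space over $k$
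$$\mathcal A_m=\nu_0+H^0\Big(X,\ 2mD-\sum_{x\in\Sigma}(n_x+1)x\Big).$$
Its elements are the functions $\nu$ that satisfy $\nu/\nu_0\equiv1$ on $\Sigma$, have a pole of order at most $2m$ at $D$, and are regular elsewhere. By the *zeros* of $\nu\in\mathcal A_m(k_v)$, we mean the points of the effective divisor ${\rm div}(\nu)+2mD-\sum n_xx$. They lie outside $\Sigma$.

A closed point $y$ of $X_{k_v}$ outside $\Sigma$ is *good* if $q(y)$ is hyperbolic. For $\nu\in\mathcal A_m(k_v)$, the class $q'-\nu q$ has no residue over $\Sigma$, where $\nu/\nu_0$ is locally a square. At any other point $y$, it has no residue if and only if $y$ is good or $\nu$ has even order at $y$.

**Proposition 3.3.1.** *Let $v$ be a place of $k$. For all large $m$, the set of solutions in $\mathcal A_m(k_v)$ has non-empty interior.*

**Proof.** If $v$ is complex, all the elements are solutions. Suppose that $v$ is finite or real.

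**Step 1.** *There is a solution $\nu$ over $k_v(X)$ with $\nu/\nu_0\equiv1$ on $\Sigma$.*

If $v$ is finite, start with a solution $\nu$ given by Proposition 3.2.2. At each point $x$ over $\Sigma$, the quotient $\nu_0/\nu$ is a multiplier of $q$ over the small field $k_v(x)((t))$. So it is a reduced norm of $A$ there. By weak approximation, we can multiply $\nu$ by a reduced norm of $A\otimes k_v(X)$ so that $\nu/\nu_0\equiv1$ on $\Sigma$. The product is still a solution.

If $v$ is real, the signatures of $q'$ and $\nu_0q$ agree up to sign on $X(\mathbf R)$ outside a finite set, and they agree near $\Sigma$. By a theorem of Witt, any locally constant distribution of signs on $X(\mathbf R)$ minus a finite set is realized by a rational function. So there is a function $f$, positive near the real points of $\Sigma$, such that $q'$ and $f\nu_0q$ have the same signatures. Multiplying $f$ by a sum of two squares, we may assume that $f\equiv1$ on $\Sigma$. Take $\nu=f\nu_0$.

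**Step 2.** Multiply $\nu$ by $g^2$, where $g\equiv1$ on $\Sigma$, and $g$ is regular outside $D$ and vanishes to high order at the poles of $\nu$ outside $\Sigma\cup\{D\}$. Then $\nu\in\mathcal A_m(k_v)$ for all large $m$, and its zeros lie in a finite set independent of $m$. As $\nu$ is a solution, each zero $y$ that is not good has even multiplicity $e_y$.

**Step 3.** *We move these zeros to good points.* Let $t_y$ be a local parameter at such a zero $y$. For large $m$, the Riemann–Roch theorem gives an element $h$ of the vector space underlying $\mathcal A_m(k_v)$ such that, for each of these $y$, the value $u_y$ of $-h\,t_y^{e_y}/\nu$ at $y$ is a non-square of $k_v(y)$. Set $\nu'=\nu+\varepsilon^2h$, with $\varepsilon\in k_v^\times$ small.

We view the zeros in $X(\overline{k_v})$, where they depend continuously on the function. Purely inseparable extensions have odd degree, so they can be ignored. If $y'$ is close to $y$, then $k_v(y')$ contains $k_v(y)$ by Krasner's lemma, and $q(y')$ is obtained from $q(y)$ by extension of scalars. In particular, the set of good points is open.

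Each zero $y'$ of $\nu'$ is close to a zero $y$ of $\nu$. If $y$ is good, so is $y'$. Otherwise we have
$$t_y(y')^{e_y}=\varepsilon^2\,(-h\,t_y^{e_y}/\nu)(y').$$
As $e_y$ is even, $u_y$ becomes a square in $k_v(y')$. So $k_v(y')/k_v(y)$ has even degree. A space of trivial discriminant over a local field becomes hyperbolic over such an extension. Thus all the zeros of $\nu'$ are good.

The same then holds for every $\nu''$ close to $\nu'$, so $q'-\nu''q$ has no residues. Moreover $\nu''/\nu$ is close to 1, hence a square, at the elements of $W_v$. By Theorem 1.3.1 (ii) and the remark following it, $\nu''$ is a solution.

**Proof of Theorem 3.1.1.** Let $S$ be a non-empty finite set of places of $k$ containing the infinite and the dyadic places. Take $S$ so large that $X$ has a smooth projective model $\mathcal X$ over the ring of $S$-integers with the following properties: the closures $\bar\Sigma$ and $\bar D$ are disjoint, the entries of $q$ are units outside $\bar\Sigma$, and $\nu_0$ has divisor $\sum n_x\bar x$ in a neighbourhood of $\bar\Sigma$.

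Choose $m$ such that Proposition 3.3.1 applies to all $v\in S$. Using $\mathcal X$, $\bar D$ and the $\bar x$ in the definition of $\mathcal A_m$ gives an $S$-integral structure on $\mathcal A_m$.

Let $v\notin S$, and let $\nu\in\mathcal A_m(k_v)$ be integral. Then $\nu/\nu_0$ is a unit along $\bar\Sigma$, so the closure of a zero $y$ of $\nu$ does not meet $\bar\Sigma$. Hence $q(y)$ is unimodular of trivial discriminant over a non-dyadic local field, and $y$ is good. By Theorem 1.3.1 (ii), $\nu$ is a solution over $k_v(X)$.

By Tsen's theorem, $A$ splits over $k'(X)$ for some finite separable extension $k'/k$. Let $v_0\notin S$ be a place that splits completely in $k'$. Then all the closed points of $X_{k_{v_0}}$ outside $\Sigma$ are good, so every element of $\mathcal A_m(k_{v_0})$ is a solution.

By strong approximation away from $v_0$, there is an element $\nu\in\mathcal A_m(k)$ that is integral outside $S\cup\{v_0\}$ and is a solution at the places of $S$. It is a solution over $k_v(X)$ for every $v$. By Theorem 1.3.1 (i), we have $q'\simeq\nu q$.

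## §4. Applications – rational function fields and the genus

If $K=k(t)$, an element of ${\rm Sha}(K)$ is unramified, hence constant, hence zero. So the following corollary applies to $\mathbf Q(t)$, and to $\mathbf F_p(s,t)$ for odd $p$.

**Corollary 4.1.1.** *Let $q$ be an inner space over $K$. The spaces with the same tori as $q$ fall into at most $|{\rm Sha}(K)|$ similarity classes. If ${\rm Sha}(K)=0$, they are all similar to $q$.*

**Proof.** This is Theorem 3.1.2 with $L=K$.

The *genus* of a simply connected, absolutely almost simple group is the set of isomorphism classes of its forms having the same isomorphism classes of maximal tori.

**Corollary 4.1.2.** *Suppose that ${\rm Sha}(K)=0$, and let $q$ be an inner space of dimension $\ge5$, different from 8. Then the genus of ${\rm Spin}(q)$ has only one element.*

**Proof.** By Corollary 4.1.1, it suffices to show that any group $G'$ in the genus is the spinor group of a quadratic space. This is automatic in odd dimension. In dimension $2n$ we have $G'={\rm Spin}(B,\tau)$, where $(B,\tau)$ is an algebra with orthogonal involution of degree $2n$. We must show that $B$ is split. By Proposition 1.3.2, it suffices to prove that $B(y)$ splits at every place $x$ of $k(y)$, for every closed point $y$ where $q$ and $B$ are unramified. Set $F=K_y$.

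Suppose that $q$ is isotropic over $F_x$. By Lemma 2.3.1, approximation and Hilbert's irreducibility theorem, $O(q)$ has a maximal $K$-torus with Galois group $W(D_n)$ whose algebra $E$ embeds in $F_x$. The corresponding torus of $G'$ is attached to a maximal étale subalgebra $E'$ of $B$. As $n\neq4$, the reflection representation of $W(D_n)$ determines the weights of the standard representation up to a common scalar. Hence $E'\simeq E$, and $F_x$ splits $B$.

Otherwise $x$ is real and $q(y)$ is definite at $x$. The nearby transcendental real points give embeddings $K\to\mathbf R$ under which $q$ is definite. All the maximal $K$-tori of $G'$ are then compact over $\mathbf R$. As $K$ is dense in $\mathbf R$, the group $G'$ is compact, so $B\otimes_K\mathbf R$ is split. By continuity, $B(y)$ splits at $x$.

Finally, two spaces of the same dimension are *motivically equivalent* if they have the same Witt index over every field extension. By results of Izhboldin [I], this implies similarity in odd dimension, but not in general.

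**Corollary 4.1.3.** *If $K$ has no ordering, then motivically equivalent spaces over $K$ of even dimension and trivial discriminant are similar.*

**Proof.** In §2, the tori were used only to compare Witt indices and signatures, except in Case 1 of Lemma 2.4.1. That case requires an ordering of $K$. So the spaces $q,q'$ are similar over all completions. As $q'$ is hyperbolic over the generic splitting field of $q$, we have $c(q')\in\{0,c(q)\}$. By symmetry $c(q)=c(q')$, and Theorem 3.1.1 applies.
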